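\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Cc}{\mathcal{C}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf Bergman kernel functions on generic submanifolds:\\
polynomial growth without Bishop's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Marinescu and Vu that Bergman kernel
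functions on a piecewise-smooth generic submanifold $K\subset\C^n$ grow
polynomially, with the sharp rate $k^n$ when $K$ is smooth and maximally
totally real. Analytic discs attached to $K$ are replaced by explicit
polynomial maps of degree one or two. The proof requires $\Cc^2$ instead of
$\Cc^5$ regularity, and it lowers the exponent in the piecewise-smooth case.
\end{abstract}

\noindent\textbf{Keywords:} Bergman kernel function, Bernstein--Markov
measure, totally real submanifold.

\noindent\textbf{Mathematics Subject Classification 2020:} 32U15, 32V40, 41A17.

\tableofcontents

\section{Introduction}

Consider a compact set $K\subset\C^n$, a finite positive measure $\mu$ on $K$
with non-pluripolar support, and a continuous weight $Q:K\to\R$. For $k\ge1$,
the \emph{Bergman kernel function} of these data is
\[
B_k(x):=\sup_{s}\frac{|s(x)|^2e^{-2kQ(x)}}{\int_K|s|^2e^{-2kQ}\,d\mu},
\qquad x\in K,
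\]
where $s$ runs over the nonzero polynomials of degree at most $k$. Thus
$\sup_KB_k$ measures how far the weighted sup-norm of a polynomial can exceed
its weighted $L^2$-norm. We refer to \cite{BOC,BLPW,MV} for its role in
sampling, in approximation theory and in the study of random polynomials.

Marinescu and Vu \cite{MV} bounded $B_k$ by a power of $k$ on the following
sets. They use charts of class $\Cc^5$; class $\Cc^2$ will be enough here.

\begin{definition}\label{def-K}
Let $X$ be a complex manifold of dimension $n$. A set $K\subset X$ is a
nondegenerate $\Cc^2$ piecewise-smooth submanifold of dimension $N$ if each
$p\in K$ has a neighborhood $W$, with a $\Cc^2$-diffeomorphism $\Psi$ from $W$
onto the unit ball of $\R^{2n}$, such that $\Psi(K\cap W)$ is the trace on
this ball of a finite union of closed convex polyhedra of dimension $N$.
\end{definition}

The point $p$ is \emph{regular} if this union can be taken to be a linear
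subspace, and \emph{singular} otherwise. Boundary points are therefore
singular. We call $K$ \emph{generic} if $E+iE=T_pX$ whenever $E\subset T_pX$
is a limit of tangent spaces to $K$ at regular points. A generic $K$ with
$N=n$ is \emph{maximally totally real}.

We write $\Leb_K$ for any finite measure on $K$ which dominates a positive
multiple of the $N$-dimensional Hausdorff measure on $K$. The smooth volume
forms of \cite{MV}, which have a continuous positive density on each
polyhedron, are such measures.

\begin{theorem}\label{th-pw}
Let $K\subset\C^n$ be a compact generic nondegenerate $\Cc^2$ piecewise-smooth
submanifold of dimension $N$, and let $Q$ be H\"older continuous on $K$ with
exponent $\alpha\in(0,1)$. Let $\mu=\rho\Leb_K$, with $\rho\ge0$ and
$\rho^{-\lambda}\in L^1(\Leb_K)$ for some $\lambda>0$. Put
$\gamma:=\min\{\alpha,1/2\}$ if $\alpha\ne1/2$, and take any
$\gamma\in(0,1/2)$ if $\alpha=1/2$. Then there is $C>0$ such that
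\[
\sup_KB_k\le Ck^{N(\lambda+1)/(\gamma\lambda)}\qquad\text{for all }k\ge1.
\]
In particular, $\sup_KB_k=O\big(k^{2N(\lambda+1)/(\alpha\lambda)}\big)$.
\end{theorem}

For $K$ of class $\Cc^5$, the last assertion is \cite[Theorem 1.4]{MV}.
In the absence of singular points, a more regular weight gives the optimal rate.

\begin{theorem}\label{th-smooth}
Let $K\subset\C^n$ be a compact maximally totally real $\Cc^2$ submanifold
without boundary. Let $\mu=\Leb_K$, and let $Q\in\Cc^{1,\delta}(K)$ for some
$\delta>0$. Then there is $C>0$ such that
\[
\sup_KB_k\le Ck^n\qquad\text{for all }k\ge1.
\]
\end{theorem}

For $K$ of class $\Cc^5$ this is \cite[Theorem 1.5]{MV}. The real algebraic
case goes back to Berman and Ortega-Cerd\`a \cite{BOC}.

The proofs in \cite{MV} rely twice on Bishop's nonlinear singular integral
equation for analytic discs attached to $K$. One family of discs, taken from
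\cite{VuMA}, is used to pass from integral bounds to pointwise bounds. The
other is behind Vu's regularity theorem for extremal plurisubharmonic (psh)
envelopes \cite[Theorem 2.3]{VuF}, and this is where the main difficulty lies.
The unweighted Lipschitz estimate of Sadullaev and Zeriahi \cite{SZ} also
rests on Bishop's equation, and the later treatment of generic submanifolds in
\cite{Ng} uses the discs of \cite{SZ,VuF}.

\medskip\noindent
\textbf{The method.}
Our observation is that the discs need not be attached to $K$. Suppose for
simplicity that $K$ is smooth and that there is no weight. Let $u$ be psh,
negative on $K$ and at most $M$ on a fixed neighborhood of $K$. Let $A$ be the
best constant in the inequality $u\le A\dist(\cdot,K)$. Each point near $K$
lies on a complexified real tangent line of $K$. The real line leaves $K$ only
quadratically, so $u$ can be bounded along it in terms of $A$ itself. The
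Poisson integral on a half-disc of radius $R$ then gives
\[
A\le C(RA+M/R),
\]
and for small $R$ the first term on the right is absorbed by the left-hand
side. At corners the line is replaced by a quadratic curve.

One computation covers both theorems and every dimension $N$. We use no result
of \cite{MV,SZ,VuF,VuMA}. The only input beyond elementary analysis is the
standard $L^1$ bound \eqref{eq-L1} for quasi-psh functions.

Several ingredients are borrowed. Estimating a psh function by harmonic
measure on a disc is the scheme of \cite{SZ,VuF}. Polynomial curves with a
real arc lying inside the set were used by Paw\l ucki and Ple\'sniak \cite{PP}
to prove H\"older continuity of extremal functions; see also \cite{AN,Ng}.
Absorbing a linearization error is familiar from Schauder theory. The argument
at a maximum point in Section \ref{sec-growth} is the classical route to
Nikolskii and Bernstein--Markov inequalities; compare \cite[Section 3]{BLPW}.
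What we have not found elsewhere is the proof of Theorem \ref{th-psh} by
absorption along unattached polynomial discs.

\section{The setting of line bundles}\label{sec-bundle}

As in \cite{MV}, we work on a connected projective manifold $X$ of dimension
$n$. Let $L$ be an ample line bundle on $X$, with a smooth Hermitian metric
$h_0$ of positive Chern form $\omega$. Given a compact set $K\subset X$, a
continuous function $\phi$ on $K$ and a finite measure $\mu$ on $K$, put
$h:=e^{-2\phi}h_0$ and
\[
B_k(x):=\sup\Big\{|s(x)|^2_{h^k}:\ s\in H^0(X,L^k),\
\int_K|s|^2_{h^k}\,d\mu\le1\Big\},\qquad x\in K.
\]
For $1<\alpha<2$ we write $\Cc^\alpha$ for $\Cc^{1,\alpha-1}$. The following
hypotheses are in force from now on.

\begin{itemize}
\item[(H1)] $K\subset X$ is a nonempty compact generic nondegenerate $\Cc^2$
piecewise-smooth submanifold of dimension $N$.
\item[(H2)] $m\in\{1,2\}$, and $m=1$ is allowed only if $K$ has no singular
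point.
\item[(H3)] $\phi\in\Cc^\alpha(K)$, where $0<m\alpha<2$ and $m\alpha\ne1$.
\end{itemize}
The integer $m$ will bound the degree of our discs. We set
\[
\gamma:=\min\{\alpha,1/m\}.
\]

\begin{theorem}\label{th-main}
Assume (H1)--(H3), and let $\mu=\rho\Leb_K$ with $\rho\ge0$.

(i) If $\rho^{-\lambda}\in L^1(\Leb_K)$ for some $\lambda>0$, then
$\sup_KB_k\le Ck^{N(\lambda+1)/(\gamma\lambda)}$.

(ii) If $\rho\equiv1$, then $\sup_KB_k\le Ck^{N/\gamma}$.

\noindent In both cases $C$ is independent of $k\ge1$.
\end{theorem}

To recover the setting of the Introduction, take $X=\mathbb P^n$ and
$L=\mathcal O(1)$ with the Fubini--Study metric, and put
$\phi=Q-\frac12\log(1+|z|^2)$. Sections of $L^k$ are then polynomials $s$ of
degree at most $k$, and $|s|_{h^k}=|s|e^{-kQ}$ on $K$. Theorem \ref{th-pw} is
(i) with $m=2$, after lowering $\alpha$ if $\alpha=1/2$. Theorem
\ref{th-smooth} is (ii) with $m=1$, $N=n$ and $\alpha=1+\delta$, where we may
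assume $\delta<1$. On a general $X$, the same choices give
\cite[Theorems 2.3 and 2.4]{MV}.

We now fix some notation. Choose a Riemannian metric on $X$, denote its balls
by $\B(p,r)$, and put $d(z):=\dist(z,K)$. The letters $C,c$ stand for positive
constants which depend only on the fixed data and may change from line to line.

We extend $\phi$ to a function in $\Cc^\alpha(X)$, so that $h$ is defined over
all of $X$. For $\alpha<1$, use
$z\mapsto\min_{p\in K}\big(\phi(p)+C\dist(z,p)^\alpha\big)$. For $\alpha>1$,
the set $K$ is a closed $\Cc^2$ submanifold, and we use local $\Cc^2$
retractions onto $K$ and a partition of unity.

By a \emph{coordinate ball} $U$ we mean a Euclidean ball which is relatively
compact in a holomorphic chart over which $L$ has a holomorphic frame $e_L$.
The Euclidean and Riemannian distances are comparable on $U$. Write
$|e_L|_h=e^{-\psi}$. Then $\psi-\phi$ is smooth, so
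$\psi\in\Cc^\alpha(\overline U)$. For $p\in U$, the Taylor polynomial of $\psi$
at $p$ of degree $\lfloor\alpha\rfloor\le1$ is the real part of a complex
affine function $\ell_p$, and
\begin{equation}\label{eq-taylor}
|\psi(z)-\Re\ell_p(z)|\le C|z-p|^\alpha,\qquad p,z\in U.
\end{equation}

A function $u\not\equiv-\infty$ on $X$ is \emph{$\omega$-psh} if $u-\phi+\psi$
is psh on every coordinate ball. An example is $k^{-1}\log|s|_{h_0^k}$ for a
nonzero $s\in H^0(X,L^k)$. The $\omega$-psh functions with $\sup_Xu=0$ form a
bounded subset of $L^1(X)$; see \cite[Chapter 8]{GZ}. Consequently, for each
nonempty open set $V\subset X$ there is a constant $C_V$ such that
\begin{equation}\label{eq-L1}
\sup_Xu\le\sup_Vu+C_V\qquad\text{for every $\omega$-psh function }u.
\end{equation}

\section{Plurisubharmonic functions near a generic submanifold}

This section proves the following estimate.

\begin{theorem}\label{th-psh}
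There is $C>0$ such that every $\omega$-psh function $u$ with $u\le\phi$ on
$K$ satisfies
\[
u\le\phi+Cd^\gamma\qquad\text{on }X.
\]
\end{theorem}

For $K$ of class $\Cc^5$, estimates of this kind follow from
\cite[Theorem 2.3]{VuF} and its variant in \cite[Section 3.2]{MV}. There the
exponent in the piecewise-smooth case is $\alpha/2$.

\subsection{Polynomial discs close to $K$}

We begin by cutting $K$ into images of convex sets. Let $\overline\B_N$ be the
closed unit ball of $\R^N$.

\begin{lemma}\label{le-patch}
There are finitely many triples $(U,P,g)$, where $U$ is a coordinate ball,
$P\subset\R^N$ is a compact convex set containing $\overline\B_N$, and $g$ is
a $\Cc^2$ embedding of a neighborhood of $P$ into $U$, such that:

(i) $K$ is the union of the sets $g(P)$;

(ii) for $x\in P$, the $\C$-linear extension $Dg(x):\C^N\to\C^n$ is onto;

(iii) if $m=1$, then $P=2\overline\B_N$ and the sets $g(\overline\B_N)$
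already cover $K$.
\end{lemma}

\begin{proof}
Let $p\in K$, and let $\Psi$ be as in Definition \ref{def-K}. Take a closed
ball $S$ centered at $\Psi(p)$, so small that $\Psi^{-1}(S)$ is a compact
subset of a coordinate ball $U$ and that $S$ meets only those polyhedra $\Pi$
which contain $\Psi(p)$. For each such $\Pi$, the compact convex set
$\Pi\cap S$ has dimension $N$. Identify its affine hull with $\R^N$ by an
affine map, in such a way that $\Pi\cap S$ becomes a set
$P\supset\overline\B_N$. Let $g$ be the restriction of $\Psi^{-1}$. If $m=1$,
we choose $\Psi$ so that there is a single $\Pi$, a linear subspace, and we
arrange that $P=2\overline\B_N$. The sets $g(P)$, or the set
$g(\overline\B_N)$ if $m=1$, cover a neighborhood of $p$ in $K$. Compactness
gives (i) and (iii).

Remove from the relative interior of $\Pi\cap S$ the affine hulls of the other
polyhedra, whenever they differ from that of $\Pi$. What remains is dense in
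$\Pi\cap S$ and corresponds to regular points of $K$. Hence, for every
$x\in P$, the space $Dg(x)\R^N$ is a limit of tangent spaces at regular
points. Now (ii) follows from the genericity of $K$.
\end{proof}

Fix these triples. Fix also $r_1\in(0,1]$ such that, for each triple and each
$p\in g(P)$, both the Riemannian and the Euclidean ball of radius $r_1$ about
$p$ lie in $U$.

\begin{lemma}\label{le-disc}
There are constants $C>0$ and $r_0\in(0,r_1]$ with the following property. If
$0<d(z)<r_0$, then there are one of the balls $U$, a point $p\in K\cap U$, a
number $\tau>0$ and a polynomial map $f:\C\to\C^n$ of degree at most $m$ such
that
\[
f(i\tau)=z,\qquad \tau^m\le Cd(z),
\]
and, with $\sigma(\zeta):=(|\zeta|^2+\tau^2)^{1/2}$,
\begin{align}
f(\zeta)\in U,\quad |f(\zeta)-p|&\le C\sigma(\zeta)^m
&&\text{for }\zeta\in\C,\ \sigma(\zeta)\le r_0,\label{eq-f1}\\
d(f(t))&\le C\sigma(t)^{2m}
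&&\text{for }t\in\R,\ \sigma(t)\le r_0.\label{eq-f2}
\end{align}
\end{lemma}

\begin{proof}
Let $p$ be a point of $K$ nearest to $z$. Write $p=g(x)$ with $x\in P$, and
with $|x|\le1$ if $m=1$. Then $z\in U$. By Lemma \ref{le-patch}(ii) and the
compactness of $P$, there are $a,b\in\R^N$ with
\[
Dg(x)(a+ib)=z-p,\qquad 0<|a+ib|\le Cd(z).
\]
Put $\tau:=|a+ib|^{1/m}$ and
\[
q(\zeta):=a+\frac\zeta\tau\,b-(m-1)(\zeta^2+\tau^2)\,x,
\qquad f(\zeta):=p+Dg(x)\,q(\zeta).
\]
Then $f(i\tau)=z$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-cs}
|a+\zeta b/\tau|\le\tau^{m-1}\sigma(\zeta)\le\sigma(\zeta)^m.
\end{equation}
Hence $|q|\le C\sigma^m$, which gives \eqref{eq-f1} if $r_0$ is small.

Let $t$ be real with $\sigma=\sigma(t)\le1$. By \eqref{eq-cs} we have
$a+tb/\tau=\sigma^my$ for some $y\in\overline\B_N$. Therefore
\[
x+q(t)=
\begin{cases}
x+\sigma y&\text{if }m=1,\\
(1-\sigma^2)x+\sigma^2y&\text{if }m=2.
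\end{cases}
\]
In both cases this point belongs to $P$, so its image under $g$ belongs to
$K$. Taylor's formula on the convex set $P$ yields
\[
d(f(t))\le C\big|g(x)+Dg(x)q(t)-g(x+q(t))\big|\le C|q(t)|^2\le C\sigma^{2m}.
\qedhere
\]
\end{proof}

\subsection{The absorption argument}

Let $D_R:=\{\zeta\in\C:|\zeta|\le R,\ \Im\zeta\ge0\}$. We recall a standard
estimate in one variable.

\begin{lemma}\label{le-poisson}
Let $v$ be subharmonic near $D_R$. Assume that $v\le M$ on $D_R$ and
$v\le\eta$ on $[-R,R]$, where $M\ge0$ is a constant and $\eta\ge0$ is a
continuous even function. Then
\[
v(i\tau)\le\tau\int_0^R\frac{\eta(t)}{t^2+\tau^2}\,dt+\frac{2M\tau}{R}
\qquad\text{for }0<\tau<R.
\]
\end{lemma}

\begin{proof}
Let $H\ge0$ be the Poisson integral, in the upper half-plane, of the function
equal to $\eta$ on $[-R,R]$ and to $2M$ elsewhere. At a point of the open
semicircle, the segment $[-R,R]$ subtends a right angle, so its complement in
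$\R$ has harmonic measure $1/2$. Thus $H\ge M\ge v$ there. On $(-R,R)$ the
boundary values of $H$ are $\eta\ge v$. Since $v-H$ is bounded above, the
maximum principle with the two exceptional points $\pm R$ gives $v\le H$ in
the interior of $D_R$. Finally,
\[
H(i\tau)\le\frac{2\tau}\pi\int_0^R\frac{\eta(t)}{t^2+\tau^2}\,dt
+\frac{4M\tau}\pi\int_R^\infty\frac{dt}{t^2}.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th-psh}]
Put $w:=u-\phi$ and $\beta:=m\gamma=\min\{m\alpha,1\}$. Replacing $u$ by
$u-\epsilon$, and letting $\epsilon\to0$ at the end, we may assume that $w<0$
on $K$. By upper semicontinuity, $w$ is negative near $K$ and bounded above on
$X$. Hence the numbers
\[
M:=\max\{1,\sup_Xw\},\qquad
A:=\min\{A'\ge0:\ w\le A'd^\gamma\text{ on }X\}
\]
are finite. We have to bound $A$ independently of $u$.

Let $0<R<r_0/2$. We claim that
\begin{equation}\label{eq-claim}
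w(z)\le C_1\big(R^\beta A+M/R\big)\,d(z)^\gamma
\qquad\text{for }z\in X\setminus K,
\end{equation}
with $C_1$ independent of $u$, $z$ and $R$.

Suppose first that $d(z)<r_0$ and that the number $\tau$ given by Lemma
\ref{le-disc} is less than $R$. Then $\sigma<r_0\le1$ on $D_R$, and
\[
v:=(w+\psi-\Re\ell_p)\circ f
\]
is subharmonic, or identically $-\infty$, near $D_R$. By \eqref{eq-taylor} and
\eqref{eq-f1}, it differs from $w\circ f$ by at most $C\sigma^{m\alpha}$. In
particular, $v\le CM$ on $D_R$. On the diameter, \eqref{eq-f2} and the
definition of $A$ give
\[
v(t)\le CA\,\sigma(t)^{2\beta}+C\sigma(t)^{m\alpha},\qquad -R\le t\le R.
\]
Since $w(z)\le v(i\tau)+C\tau^{m\alpha}$, Lemma \ref{le-poisson} shows that
\begin{equation}\label{eq-four}
w(z)\le C\Big(A\,\tau\int_0^R\sigma^{2\beta-2}\,dt
+\tau\int_0^R\sigma^{m\alpha-2}\,dt+\frac{M\tau}R+\tau^{m\alpha}\Big).
\end{equation}
As $\beta\le1$ and $\sigma\ge\max\{\tau,t\}$, we have
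$\sigma^{2\beta-2}\le\tau^{\beta-1}t^{\beta-1}$. Hence
\[
\tau\int_0^R\sigma^{2\beta-2}\,dt\le\beta^{-1}R^\beta\tau^\beta.
\]
The second term in \eqref{eq-four} is at most $C\tau^\beta$, because
\[
\tau\int_0^R\sigma^{m\alpha-2}\,dt\le
\begin{cases}
\displaystyle\tau^{m\alpha}\int_0^\infty(1+t^2)^{m\alpha/2-1}\,dt
&\text{if }m\alpha<1,\\[3mm]
\displaystyle\tau\int_0^1t^{m\alpha-2}\,dt&\text{if }1<m\alpha<2,
\end{cases}
\]
and both integrals converge. Moreover $\tau$ and $\tau^{m\alpha}$ are at most
$\tau^\beta$, while $\tau^\beta\le Cd(z)^\gamma$ and $M/R\ge1$. So
\eqref{eq-four} implies \eqref{eq-claim}.

In the remaining case we have $d(z)\ge r_0$ or $\tau\ge R$. Then
$d(z)\ge cR^m$, so $d(z)^\gamma\ge cR^\beta\ge cR$, and \eqref{eq-claim}
follows from $w\le M$. This proves the claim.

By the minimality of $A$, the claim gives
\[
A\le C_1R^\beta A+C_1M/R.
\]
Fix $R$, independently of $u$, so that $C_1R^\beta\le1/2$. Since $A$ is
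finite, we obtain $A\le C_2M$ with $C_2:=2C_1/R$.

It remains to bound $M$. The nonempty open set $V:=\{C_2d^\gamma<1/2\}$ does
not depend on $u$, and $w\le M/2$ on $V$. As $\phi$ is bounded, \eqref{eq-L1}
yields $M\le M/2+C$. Thus $M$, and hence $A$, is bounded independently of $u$.
\end{proof}

\section{Upper bounds for Bergman kernel functions}\label{sec-growth}

Theorem \ref{th-psh} prevents a section from decaying quickly near a point
where it attains its maximum on $K$.

\begin{proposition}\label{pr-ball}
There are $C,c>0$ such that, for every finite positive measure $\mu$ on $K$
and every $k\ge1$,
\[
\sup_KB_k\le\frac{C}{\inf_{p\in K}\mu\big(\B(p,ck^{-1/\gamma})\big)}.
\]
\end{proposition}

\begin{proof}
Let $s\in H^0(X,L^k)$ and $p\in K$ satisfy
$|s(p)|_{h^k}=\max_K|s|_{h^k}=1$. Theorem \ref{th-psh}, applied to
$u=k^{-1}\log|s|_{h_0^k}$, gives
\begin{equation}\label{eq-BW}
|s|_{h^k}\le e^{Ckd^\gamma}\qquad\text{on }X.
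\end{equation}
Choose a triple $(U,P,g)$ with $p\in g(P)$, and write $s=Fe_L^{\otimes k}$ on
$U$. The holomorphic function $G:=Fe^{-k\ell_p}$ satisfies
\[
|G|=|s|_{h^k}\,e^{k(\psi-\Re\ell_p)},\qquad |G(p)|=1.
\]
On the ball $|z-p|<r:=r_1k^{-1/\gamma}$ we have
$k|z-p|^\alpha\le k|z-p|^\gamma\le1$. So \eqref{eq-taylor} gives
$|G|\le C|s|_{h^k}$ there, and then \eqref{eq-BW} gives $|G|\le C$. By the
Schwarz lemma, $|G(z)-G(p)|\le C|z-p|/r$ on this ball. Hence, if $c$ is small,
we have $|G|\ge1/2$, and therefore $|s|_{h^k}\ge C^{-1}$, on
$\B(p,ck^{-1/\gamma})$. It follows that
\[
\int_K|s|^2_{h^k}\,d\mu\ge C^{-2}\mu\big(\B(p,ck^{-1/\gamma})\big).
\]
The proposition follows by homogeneity.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th-main}]
Let $p=g(x)\in K$ with $x\in P$, and let $0<t\le1$. By convexity, $P$ contains
the ball $(1-t)x+t\overline\B_N$. The embedding $g$ maps this ball onto a
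subset of $K\cap\B(p,Ct)$ of $N$-dimensional measure at least $ct^N$. Hence,
for $E:=K\cap\B(p,r)$,
\[
\Leb_K(E)\ge cr^N,\qquad p\in K,\ 0<r\le1.
\]
Together with Proposition \ref{pr-ball}, this proves (ii). Under the
hypothesis of (i), H\"older's inequality gives
\[
\Leb_K(E)\le\Big(\int_E\rho\,d\Leb_K\Big)^{\frac{\lambda}{\lambda+1}}
\Big(\int_K\rho^{-\lambda}\,d\Leb_K\Big)^{\frac1{\lambda+1}}.
\]
So $\mu(E)\ge cr^{N(\lambda+1)/\lambda}$, and Proposition \ref{pr-ball}
proves (i).
\end{proof}

\begin{remark}
The exponent in Theorem \ref{th-smooth} is optimal, since
$\int_KB_k\,d\mu=\binom{n+k}{n}\ge k^n/n!$. The loss at corners is also
unavoidable. For $K=[-1,1]^n\subset\C^n$ with Lebesgue measure and $Q=0$,
Theorem \ref{th-main}(ii) gives $\sup_KB_k\le Ck^{2n}$. On the other hand, the
products of orthonormal Legendre polynomials of degree at most
$l=\lfloor k/n\rfloor$ in each variable show that
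\[
B_k(1,\dots,1)\ge\Big(\sum_{j=0}^{l}\frac{2j+1}2\Big)^n
=2^{-n}(l+1)^{2n}\ge ck^{2n}.
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{AN} H. Ahn and N. C. Nguyen,
\emph{Convergence speed for Fekete points on uniformly polynomially cuspidal
sets}, arXiv:2408.03053.

\bibitem{BOC} R. J. Berman and J. Ortega-Cerd\`a,
\emph{Sampling of real multivariate polynomials and pluripotential theory},
Amer. J. Math. 140 (2018).

\bibitem{BLPW} T. Bloom, N. Levenberg, F. Piazzon and F. Wielonsky,
\emph{Bernstein--Markov: a survey}, arXiv:1512.00739.

\bibitem{GZ} V. Guedj and A. Zeriahi,
\emph{Degenerate complex Monge--Amp\`ere equations},
EMS Tracts in Mathematics 26, European Mathematical Society, 2017.

\bibitem{MV} G. Marinescu and D.-V. Vu,
\emph{Bergman kernel functions associated to measures supported on totally
real submanifolds}, arXiv:2210.11031.

\bibitem{Ng} N. C. Nguyen,
\emph{Regularity of the Siciak--Zaharjuta extremal function on compact
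K\"ahler manifolds}, arXiv:2305.04171.

\bibitem{PP} W. Paw\l ucki and W. Ple\'sniak,
\emph{Markov's inequality and $C^\infty$ functions on sets with polynomial
cusps}, Math. Ann. 275 (1986).

\bibitem{SZ} A. Sadullaev and A. Zeriahi,
\emph{H\"older regularity of generic manifold}, arXiv:1602.01964.

\bibitem{VuMA} D.-V. Vu,
\emph{Complex Monge--Amp\`ere equation for measures supported on real
submanifolds}, Math. Ann. 372 (2018).

\bibitem{VuF} D.-V. Vu,
\emph{Equidistribution rate for Fekete points on some real manifolds},
Amer. J. Math. 140 (2018).

\end{thebibliography}

\end{document}
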